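\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Ob}{{\rm Ob}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\em Proof.} }

\begin{document}

\begin{center}
{\large\bf Ihara theory in Kummer towers:}\\
{\large\bf Frattini covers and the minimal ramification problem over $\F_q(t)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small Abstract: We study the action of Frobenius on the mod $l$ Alexander module of a curve along a Kummer tower, and we use it to remove all the obstructions to lifting a Galois extension of $\F_q(t)$ through Frattini covers. For every finite group $H\neq 1$ we find an integer $n_H$ such that, when $q\equiv 1$ mod $n_H$, the minimal ramification conjecture over $\F_q(t)$ holds for all of the infinitely many Frattini covers of $H$. For arbitrary $q$, we show that a finite solvable group $G$ is a geometric Galois group over $\F_q(t)$ with a number of ramified primes bounded in terms of $q$ and the Frattini quotient of $G$.}

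\sect{Introduction}

In [HM], Hirano and Morishita compared two kinds of arithmetic Milnor invariants: those of a Frobenius element, seen through Ihara's representation as a pro-$l$ braid ([I], [KMT]), and those of a set of primes, seen as a link ([Mo]). They matched the triple invariants for $l=2,3$, with the aim of bringing Ihara theory to bear on Galois groups with restricted ramification. The Milnor invariants of $d$ primes are obstructions to lifting a $(\Z/l)^d$-extension ramified at these primes to larger and larger $d$-generator $l$-groups without new ramification. The same lifting problem can be posed for any finite group $H$ and its {\em Frattini covers}, that is, the finite groups $G$ with a surjection $G\to H$ whose kernel lies in the Frattini subgroup $\Phi(G)$. Every $H\neq1$ has infinitely many of them.

These obstructions are a central difficulty in the minimal ramification problem of Boston and Markin ([BM]). Let $q$ be a power of a prime $p$, and let $r_q(G)$ be the least number of primes ramified in a geometric Galois extension of $\F_q(t)$ with group $G\neq1$. Bary-Soroker, Entin and Fehm ([BEF; Conjecture 1.4], cf.\ [D]) conjectured that
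$$ r_q(G)=\max\{d((G/p(G))^{\rm ab}),\,1\}, \leqno{(0.1)}$$
and they proved the inequality $\geq$ ([BEF; \S3]). Equality is known for abelian groups and many symmetric and alternating groups ([BEF]), and for semiabelian $l$-groups and $l$-groups with $l\mid q-1$ ([D]). It is stated in [D] for all nilpotent groups, but [BEF; \S3] points out gaps in that proof. Over $\Q$, the analogous equality is known for semiabelian nilpotent groups ([KS], [KNS]). There are two general methods. The Scholz--Reichardt method adds new primes at each Frattini step, so its bounds grow with the length of $G$ ([GJ], [Pl]). Counting points on Hurwitz spaces gives the exact number of primes, but it needs $q$ to be large in terms of $G$ itself ([Sh], [ES]). Neither method controls all the Frattini covers of $H$ over one field.

In this paper we give such control. Our main results are the following.

\head{Theorem A} (Theorem 4.3.1). {\em For every finite group $H\neq1$ there is a positive multiple $n_H$ of $|H|$ such that, for every prime power $q\equiv1$ mod $n_H$, the equality $(0.1)$ holds for every Frattini cover $G$ of $H$.}

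\head{Theorem B} (Corollary 3.3.2). {\em Let $q$ be any prime power, $H$ a finite solvable group and $\Sigma$ a finite set of primes. There is a constant $c=c(q,H,\Sigma)$ such that
$$ r_q(G)\leq d(G)+c $$
for every extension $G$ of $H$ by a finite nilpotent $\Sigma$-group. In particular, for solvable $G$, the number $r_q(G)$ is bounded in terms of $q$ and $G/\Phi(G)$.}

\medskip
We also obtain a result for arbitrary $H$ in any prescribed characteristic (Theorem 4.3.2). We do not prove (0.1) for all $q$ and all solvable groups, and we prove nothing over $\Q$, since our method uses the self-maps $t\mapsto t^n$ of the base.

The idea is as follows. We place the ramified primes of an $H$-extension so that they stay prime in the tower $\F_q(t^{1/l^a})$. The obstructions that survive in the whole tower are dual to the Frobenius-fixed vectors of a mod $l$ Alexander module over $\F_l[[T]]$. A topological braid acts linearly on such a module, so its fixed vectors are either zero or infinite in number. Frobenius acts {\em semilinearly}, and this forces the fixed space to be finite (Theorem 2.2.2). Finitely many auxiliary primes, chosen once, then remove the obstructions for all Frattini covers. If $q-1$ is divisible enough, rescaling $t$ already makes the fixed space zero.

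Several ingredients are borrowed. The substitution $t\mapsto t^{l^a}$ was used to produce irreducible polynomials by Hall and Pollack ([Hl], [Po]). Frobenius eigenvalues in Kummer towers were studied by Ulmer ([U]) and, through the semilinear action on an Iwasawa module, by Asvin G ([A]). Auxiliary primes that kill a second cohomology group appear in Schmidt's work ([Sc]). Subsection 3.2 is the usual wreath product construction (cf.\ [KS]), and Subsection 4.2 follows the strategy of [Sh].

The paper is organized as follows. Section 1 introduces realizations ramified at inert primes. Section 2 studies the Frobenius action on the Alexander module and proves that the obstruction group is finite. Section 3 treats extensions by nilpotent groups and proves Theorem B. Section 4 twists the Kummer tower and proves Theorem A.

\medskip\noindent
{\em Notation.} We put $k:=\F_q$, of characteristic $p$, and $K:=k(t)$. A finite extension of $K$ is {\em geometric} if its constant field is $k$. The absolute Galois group of a field $F$ is $\Gal_F$. Cohomology of schemes is \'etale cohomology.

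For a finite group $G$, we write $d(G)$ for its least number of generators and $p(G)$ for the subgroup generated by its Sylow $p$-subgroups. The standard facts that we use on Frattini and Fitting subgroups are in [Hu; III, \S\S3--4].

From now on $\Sigma$ is a finite set of primes different from $p$. We put $m:=\prod_{l\in\Sigma}l$, and $m^*:=2m$ if $2\in\Sigma$, $m^*:=m$ otherwise. A {\em $\Sigma$-number} is a positive integer whose prime factors lie in $\Sigma$.

\sect{1. Inert primes in Kummer towers}

In this section we single out the realizations whose number of ramified primes does not grow under $t\mapsto t^n$.

\head{1.1. Inert primes.} Choose compatible roots $t_n=t^{1/n}$ for all $\Sigma$-numbers $n$, and put $K_n:=k(t_n)$. The field $K_n$ is isomorphic to $K$ over $k$. Every definition made for $(K,t)$ is also applied to $(K_n,t_n)$.

We call a prime $P\neq0,\infty$ of $K$ {\em $\Sigma$-inert} if its residue field $k(P)$ contains $\mu_{m^*}$ and, for every $l\in\Sigma$, the residue class of $t$ is not an $l$-th power in $k(P)$.

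\head{Lemma 1.1.1.} {\em Let $P$ be $\Sigma$-inert and let $n$ be a $\Sigma$-number. Then $K_n$ has exactly one prime over $P$. It has residue degree $n$ and it is $\Sigma$-inert.}

\pf Let $\alpha\in k(P)$ be the class of $t$. Note that $-1$ is an $l$-th power in $k(P)$ for each $l\in\Sigma$. In particular, if $2\in\Sigma$, then $\alpha\notin-4k(P)^4$. Hence $X^n-\alpha$ is irreducible over $k(P)$ ([La; VI, Theorem 9.1]). A root has norm $\pm\alpha$, so it is not an $l$-th power in the field that it generates. $\;\Box$

\medskip
For a set $S$ of $\Sigma$-inert primes, we write $S_n$ for the set of primes of $K_n$ over $S$. Thus $|S_n|=|S|$.

\head{1.2. Inert realizations.} Let $H$ be a finite group. An {\em inert realization} of $H$ is a pair $(\rho,S)$, where $S$ is a finite set of $\Sigma$-inert primes and $\rho:\Gal_K\to H$ is a continuous homomorphism which is unramified outside $S$ and maps $\Gal_{K\overline{k}}$ onto $H$. Its existence implies $r_q(H)\leq|S|$.

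Given $(\rho,S)$, let $L$ be the fixed field of ${\rm Ker}(\rho)$, and put
$$ E:=L(\mu_{m^*}),\quad \Gamma:=\Gal(E/K),\quad E_n:=EK_n .$$
The constant field of $E$ is $k':=k(\mu_{m^*})$. At $t=0$ the extension $E\overline{k}/K$ is unramified and $K_n/K$ is totally ramified, so they are linearly disjoint. This gives the following.

\head{Lemma 1.2.1.} {\em For every $\Sigma$-number $n$, the pair $(\rho|_{\Gal_{K_n}},S_n)$ is an inert realization of $H$ over $K_n$. Moreover $\Gal(E_n/K_n)=\Gamma$, and $E_n$ has constant field $k'$.}

\medskip
All our auxiliary primes will come from the next lemma.

\head{Lemma 1.2.2.} {\em Let $F/E$ be a finite abelian extension which is everywhere unramified, and let $g\in\Gal(F/E)$. There are infinitely many places $w$ of $E$ with Frobenius element $g$ such that the prime of $K$ below $w$ is $\Sigma$-inert and splits completely in $E$.}

\pf The extension $E_m/E$ is cyclic of degree $m$ and totally ramified over $t=0$. So it is linearly disjoint from $F/E$. By the Chebotarev theorem, the places $w$ whose Frobenius is $g$ in $F$ and generates $\Gal(E_m/E)$ have positive Dirichlet density. The places that are ramified or of residue degree $>1$ over $K$ have density zero, and we discard them. For the prime $P$ below a remaining $w$ we have $k(P)=k(w)\supset\mu_{m^*}$, and $t$ is not an $l$-th power in $k(w)$ for any $l\in\Sigma$. $\;\Box$

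\sect{2. The Frobenius action on the Alexander module}

Throughout this section we fix an inert realization $(\rho,S)$ of $H$ and a prime $l\in\Sigma$.

\head{2.1. The Alexander module.} Put $V:=\mathbb{P}^1_k\setminus(S\cup\{0,\infty\})$. Let $V_n$ and $Y_n$ be the normalizations of $V$ in $K_n$ and $E_n$, and put $Y:=Y_1$. Then $Y_n\to V_n$ is a finite \'etale $\Gamma$-covering, and $\overline{Y}_n:=Y_n\otimes_{k'}\overline{k}$ is a connected smooth affine curve.

Let $\Omega$ be the maximal pro-$l$ extension of $E\overline{k}$ that is unramified over $\overline{Y}$. The group $\pi:=\Gal(\Omega/E\overline{k})$ is a free pro-$l$ group of finite rank
$$ b=b_l:=\dim_{\F_l}H^1(\overline{Y},\F_l).$$
Put $E_\infty:=\bigcup_aE_{l^a}$. The subextension $E_\infty\overline{k}$ defines a surjection $\pi\to\Z_l(1)$, whose kernel we denote by $\pi_\infty$. Choose a basis $\tau,x_1,\dots,x_{b-1}$ of $\pi$ with all $x_i\in\pi_\infty$, and define $\zeta_{l^a}:=\tau(t_{l^a})/t_{l^a}$. We identify $\F_l[[\Z_l(1)]]$ with $\Lambda:=\F_l[[T]]$ by $\tau\mapsto1+T$. The {\em mod $l$ Alexander module} is the $\Lambda$-module
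$$ M:=\pi_\infty^{\rm ab}/l=\varprojlim_a H_1(\overline{Y}_{l^a},\F_l), \leqno{(2.1.1)}$$
where $H_1$ denotes the dual of $H^1$. By the Schreier method, $H_1(\overline{Y}_{l^a},\F_l)$ has the basis consisting of $\tau^{l^a}$ and the $\tau^jx_i\tau^{-j}$ with $0\leq j<l^a$. The transition maps kill the first element. Hence $M$ is free over $\Lambda$ with basis $x_1,\dots,x_{b-1}$.

Put $q':=|k'|$. By Lemma 1.2.1 there is $\sigma\in\Gal(\Omega/E_\infty)$ which induces the $q'$-th power map on $\overline{k}$. Conjugation by $\sigma$ on $\pi$ is the image of Frobenius under the Ihara representation of $Y$. It induces an automorphism $\varphi$ of $M$, which does not depend on the choice of $\sigma$. This is an analogue of a twisted Burau matrix (cf.\ [KMT]). Since $\sigma$ acts on $\Z_l(1)$ as multiplication by $q'$, we have
$$ \varphi(fx)=\gamma(f)\varphi(x)\qquad(f\in\Lambda,\ x\in M), \leqno{(2.1.2)}$$
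where $\gamma$ is the continuous automorphism of $\Lambda$ with $\gamma(1+T)=(1+T)^{q'}$.

\head{2.2. Eigenvectors of Frobenius.} Let $l^v$ be the exact power of $l$ dividing $q'-1$. Since $m^*\mid q'-1$, we have $l^v\geq3$. We extend $\gamma$ to $\F_l((T))$.

\head{Lemma 2.2.1.} {\em Let $f\in\F_l((T))^\times$ and $\kappa\in\Z_l$.}

(1) {\em If $\gamma(f)=f$, then $f\in\F_l$.}

(2) {\em If $\gamma(f)=(1+T)^\kappa f$, then $\kappa\in l^v\Z_l$.}

\pf (1) Suppose that $f\notin\F_l$. After inverting $f$ or subtracting a constant, we may assume that $f\in T\Lambda$. Then $\gamma$ fixes the subfield $\F_l((f))$, over which $\F_l((T))$ is finite. So $\gamma$ has finite order. This is impossible, because $q'$ has infinite order in $\Z_l^\times$.

(2) We have $(1+T)^{q'-1}\equiv1$, and hence $\gamma(T)\equiv T$, modulo $T^{l^v}$. Writing $f$ as a power of $T$ times a unit, we get $\gamma(f)/f\equiv1$ mod $T^{l^v-1}$. If $\kappa\notin l^v\Z_l$, then $(1+T)^\kappa-1$ has order at most $l^{v-1}$ in $T$. This is a contradiction, since $l^{v-1}<l^v-1$. $\;\Box$

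\medskip
For $\kappa\in\Z_l$ we consider the $\F_l$-vector space
$$ M(\kappa):=\{x\in M\mid \varphi(x)=(1+T)^\kappa x\}.$$

\head{Theorem 2.2.2.} {\em If $\kappa$ runs over any system of representatives of $\Z_l/l^v\Z_l$, then}
$$ \sum_\kappa\dim_{\F_l}M(\kappa)\leq b-1 .$$

\pf Take an $\F_l$-basis of each $M(\kappa)$. Since $M$ is free of rank $b-1$, it suffices to show that all these vectors together are linearly independent over $\F_l((T))$. If they are not, take a shortest relation $\sum_if_iy_i=0$ among them, with $y_i\in M(\kappa_i)$, all $f_i\neq0$ and $f_1=1$. Applying $(1+T)^{-\kappa_1}\varphi$ and using (2.1.2), we obtain
$$ \sum_i\gamma(f_i)(1+T)^{\kappa_i-\kappa_1}y_i=0 .$$
The difference of the two relations does not involve $y_1$, so it is trivial. Thus $\gamma(f_i)=(1+T)^{\kappa_1-\kappa_i}f_i$ for all $i$. Lemma 2.2.1 (2) gives $\kappa_i=\kappa_1$, and then (1) gives $f_i\in\F_l$. This contradicts the choice of the vectors. $\;\Box$

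\head{2.3. The obstruction group.} We define
$$ \Ob_l(\rho,S):=\varinjlim_aH^2(Y_{l^a},\F_l),\qquad h_l(\rho,S):=\dim_{\F_l}\Ob_l(\rho,S),$$
where the limit is taken along pull-backs. We compute this group in two ways.

\head{Proposition 2.3.1.} {\em The group $\Ob_l(\rho,S)$ is Pontryagin dual to $M(0)$. In particular $h_l(\rho,S)\leq b-1$.}

\pf The curve $\overline{Y}_{l^a}$ is affine and $k'$ has cohomological dimension $1$. So the Hochschild--Serre spectral sequence gives
$$ H^2(Y_{l^a},\F_l)=H^1(k',H^1(\overline{Y}_{l^a},\F_l)),$$
compatibly with pull-back. The right-hand side is the space of Frobenius coinvariants of $H^1(\overline{Y}_{l^a},\F_l)$. It is dual to the space of Frobenius invariants of $H_1(\overline{Y}_{l^a},\F_l)$. We pass to the limit using (2.1.1), and apply Theorem 2.2.2. $\;\Box$

\head{Proposition 2.3.2.} {\em We have $\Ob_l(\rho,S)\simeq\varinjlim_a\Pic(Y_{l^a})/l$. If $S'\supset S$ is a finite set of $\Sigma$-inert primes, then $\Ob_l(\rho,S')$ is a quotient of $\Ob_l(\rho,S)$.}

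\pf Since $\mu_l\subset k'$, the Kummer sequence gives exact sequences
$$ 0\to\Pic(Y_{l^a})/l\to H^2(Y_{l^a},\F_l)\to{\rm Br}(Y_{l^a})[l]\to0 .$$
The group ${\rm Br}(Y_{l^a})$ embeds in ${\rm Br}(E_{l^a})$. By the Hasse principle, its elements are determined by their invariants at the finitely many places over $S\cup\{0,\infty\}$. Each step $E_{l^{a+1}}/E_{l^a}$ is cyclic of degree $l$, so all local degrees in the tower are powers of $l$. The primes $0,\infty$ are totally ramified in $K_{l^a}$, and the primes of $S$ are inert by Lemma 1.1.1. Hence $E_{l^a}/E$ has local degree at least $l^a/|\Gamma|$ at every place over $S\cup\{0,\infty\}$. Restriction multiplies an invariant by the local degree. Therefore $\varinjlim{\rm Br}(Y_{l^a})[l]=0$, which proves the first assertion. The second follows, because the Picard group of a smooth curve surjects onto that of a dense open subset. $\;\Box$

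\head{Theorem 2.3.3.} {\em There are a power $n$ of $l$ and a set $R$ of at most $h_l(\rho,S)$ $\Sigma$-inert primes of $K_n$ such that}
$$ \Ob_l(\rho|_{\Gal_{K_n}},S_n\cup R)=0 .$$

\pf By the two propositions, $h:=h_l(\rho,S)$ is finite, and for some power $n$ of $l$ there are $z_1,\dots,z_h\in\Pic(Y_n)/l$ which span $\varinjlim\Pic(Y_{l^a})/l$. By class field theory, $\Pic(Y_n)/l$ is the Galois group of a finite abelian everywhere unramified extension of $E_n$, the class of a closed point corresponding to its Frobenius. Lemma 1.2.2, applied over $K_n$, shows that $z_i$ is the class of a closed point of $Y_n$ over a $\Sigma$-inert prime $P_i$ of $K_n$.

Put $R:=\{P_1,\dots,P_h\}$. For $l^a\geq n$, let $Y'_{l^a}$ be the complement in $Y_{l^a}$ of the points over $R$. Then $\varinjlim\Pic(Y'_{l^a})/l$ is a quotient of $\varinjlim\Pic(Y_{l^a})/l$ in which every $z_i$ vanishes. So it is zero, and Proposition 2.3.2 over $K_n$ finishes the proof. $\;\Box$

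\sect{3. Extensions by nilpotent groups over an arbitrary finite field}

In this section we show that the groups $\Ob_l(\rho,S)$ govern all extensions of $H$ with nilpotent kernel. No condition is imposed on $q$.

\head{3.1. Lifting through groups of prime power order.} Let $G$ be a finite group with a normal subgroup $Q$ of prime power order, and let $\psi:\Gal_K\to G/Q$ be a continuous homomorphism. The group $Q$ centralizes each chief factor of $G$ inside $Q$. So $\Gal_K$ acts on these factors through $\psi$.

\head{Proposition 3.1.1.} {\em Let $(\rho,S)$ be an inert realization of $H$, and let $l\in\Sigma$ satisfy $\Ob_l(\rho,S)=0$. Assume that $Q$ is an $l$-group, that $\psi$ is unramified outside $S$, and that ${\rm Ker}(\rho)$ acts trivially on the chief factors of $G$ inside $Q$. Then, for some power $n$ of $l$, the restriction of $\psi$ lifts to a homomorphism $\Gal_{K_n}\to G$ which is unramified outside $S_n$.}

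\pf We first claim that
$$ \varinjlim_aH^2(\pi_1(V_{l^a}),A)=0 \leqno{(3.1.1.1)}$$
for every finite $\F_l[\Gamma]$-module $A$. The natural map $H^2(\pi_1(V_{l^a}),A)\to H^2(V_{l^a},A)$ is injective, so it suffices to treat \'etale cohomology. For $A=\F_l[\Gamma]$ we have $H^2(V_{l^a},A)=H^2(Y_{l^a},\F_l)$, and the limit vanishes by hypothesis. On an affine curve over a finite field, $H^3$ vanishes, so $H^2$ is right exact. As every $A$ is a quotient of a free module, the claim follows.

Let $Q=Q_0\supset Q_1\supset\dots\supset Q_j=1$ be part of a chief series of $G$. Suppose that $\psi$ has been lifted to $\pi_1(V_{l^a})\to G/Q_i$. The obstruction to lifting further to $G/Q_{i+1}$ lies in $H^2(\pi_1(V_{l^a}),Q_i/Q_{i+1})$. By assumption $Q_i/Q_{i+1}$ is an $\F_l[\Gamma]$-module. By (3.1.1.1) the obstruction vanishes when $a$ is increased. After $j$ steps we have a lift $\pi_1(V_{l^a})\to G$.

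Since $\psi$ is unramified at $0$ and $\infty$, the lift maps the inertia groups there into $Q$. Their images are therefore tame and cyclic of order dividing $|Q|$. By Abhyankar's lemma, the lift becomes unramified at $0$ and $\infty$ over $K_n$ with $n=l^a|Q|$. $\;\Box$

\head{Proposition 3.1.2.} {\em Assume that $Q$ is a $p$-group and that $\psi$ is unramified outside a non-empty finite set $S$ of primes. Then $\psi$ lifts to a homomorphism $\Gal_K\to G$ which is unramified outside $S$.}

\pf The curve $U:=\mathbb{P}^1_k\setminus S$ is an affine scheme of characteristic $p$, so it has $p$-cohomological dimension at most $1$ ([SGA4; X, 5.1]). Hence $H^2(\pi_1(U),A)=0$ for each chief factor $A$ inside $Q$, and we can lift step by step. $\;\Box$

\head{3.2. Split extensions with abelian kernel.} Here each generator of the kernel costs one prime.

\head{Proposition 3.2.1.} {\em Let $(\rho,S)$ be an inert realization of $H$. Let $W$ be a $(\Z/mp)[H]$-module generated by $e$ elements. Then $W\rtimes H$ has an inert realization $(\psi,S')$ such that $\psi$ lifts $\rho$, $S'\supset S$ and $|S'|=|S|+e$.}

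\pf We may assume that $W=(\Z/mp)[H]^e$. Let $F$ be obtained from $E$ by adjoining, for each $l\in\Sigma$, the $l$-th roots of all $f\in L^\times$ whose divisor is divisible by $l$. Then $F/E$ is finite, abelian and everywhere unramified. By Lemma 1.2.2 there are distinct $\Sigma$-inert primes $P_1,\dots,P_e\notin S$, split completely in $E$, such that some place of $E$ over $P_i$ splits completely in $F$. Let $w_i$ be the place of $L$ below that place.

Fix $i$ and $l\in\Sigma$. Let $J$ be the id\`ele group of $L$ and $J_0$ its subgroup of unit id\`eles. Consider the surjection
$$ \chi:J_0\to k(w_i)^\times/(k(w_i)^\times)^l\simeq\Z/l .$$
Suppose that $u\in J_0$ has the form $fj^l$ with $f\in L^\times$ and $j\in J$. Then the divisor of $f$ is divisible by $l$, so $f$ is an $l$-th power in $L_{w_i}$, and $\chi(u)=0$. Hence $\chi$ extends to a character $J/L^\times J^l\to\Z/l$. It defines a cyclic extension of $L$ of degree $l$ which is ramified exactly at $w_i$. By the Riemann--Roch theorem, some function has its only pole at $w_i$, of order prime to $p$. It defines an Artin--Schreier extension of $L$ which is ramified exactly at $w_i$. The compositum $L_i/L$ of these extensions is cyclic of degree $mp$, totally ramified at $w_i$ and unramified elsewhere.

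Let $L'$ be the compositum of all conjugates of $L_1,\dots,L_e$ over $K$. The $e|H|$ conjugates of the places $w_i$ are distinct. So $\Gal(L'/L)$ is the direct product of their inertia groups, which $H$ permutes freely. Thus $\Gal(L'/L)\simeq W$. Since $W$ is an induced module, $H^2(H,W)=0$ and $\Gal(L'/K)\simeq W\rtimes H$. The extension $L'/K$ is geometric, because $L/K$ is geometric and $W$ is generated by inertia groups. We take $S':=S\cup\{P_1,\dots,P_e\}$. $\;\Box$

\head{3.3. The bound on the number of primes.} Let $N$ be a nilpotent normal subgroup of a finite group $G$. Since $\Phi(N)\subset\Phi(G)$, the group $N/(N\cap\Phi(G))$ is abelian of squarefree exponent. Let $e(G,N)$ be its least number of generators as a $G/N$-module.

\head{Theorem 3.3.1.} {\em Let $(\rho,S)$ be an inert realization of a finite group $H$. Let $G$ be a finite group with a nilpotent normal subgroup $N$ such that $G/N\simeq H$ and the prime factors of $|N|$ lie in $\Sigma\cup\{p\}$. Then $G$ has an inert realization with at most
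$$ |S|+e(G,N)+\sum_{l\in\Sigma}h_l(\rho,S) $$
primes. Moreover $e(G,N)\leq d(G)$.}

\pf Put $Q:=N\cap\Phi(G)$ and $W:=N/Q$. The abelian normal subgroup $W$ of $G/Q$ meets $\Phi(G/Q)=\Phi(G)/Q$ trivially. By Gasch\"utz's theorem it has a complement, so $G/Q\simeq W\rtimes H$. The $W$-components of any generating set of $W\rtimes H$ generate the module $W$. This proves the last assertion.

Let $(\psi,S')$ be the inert realization of $G/Q$ given by Proposition 3.2.1. By Proposition 2.3.2 we have $h_l(\rho,S')\leq h_l(\rho,S)$. For each prime $l$ dividing $|Q|$, let $G_l$ be the quotient of $G$ by the prime-to-$l$ part of $Q$. Then $G_l$ is an extension of $G/Q$ by an $l$-group, and $G$ is the fibre product of the $G_l$ over $G/Q$. A nilpotent normal subgroup centralizes all chief factors, and $\psi({\rm Ker}(\rho))\subset N/Q$. So ${\rm Ker}(\rho)$ acts trivially on the chief factors of $G$ inside $Q$.

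For $l\in\Sigma$, we apply Theorem 2.3.3 to $(\rho,S')$, and then Proposition 3.1.1 over the resulting field. We obtain a power $n_l$ of $l$ and a lift $\psi_l:\Gal_{K_{n_l}}\to G_l$ of $\psi$. By Lemma 1.1.1, it is unramified outside $S'_{n_l}$ and at most $h_l(\rho,S)$ further $\Sigma$-inert primes. If $p$ divides $|Q|$, then $G/Q\neq1$, so $S'$ is not empty, and Proposition 3.1.2 gives a lift $\psi_p:\Gal_K\to G_p$ unramified outside $S'$.

Let $n$ be the product of the $n_l$. The lifts combine to a homomorphism $\Psi:\Gal_{K_n}\to G$. By Lemma 1.1.1 again, $\Psi$ is unramified outside a set of at most $|S'|+\sum_lh_l(\rho,S)$ $\Sigma$-inert primes of $K_n$. By Lemma 1.2.1, the group $\Psi(\Gal_{K_n\overline{k}})$ surjects onto $G/Q$. Since $Q\subset\Phi(G)$, it equals $G$. The isomorphism $K_n\simeq K$ with $t_n\mapsto t$ now gives the required realization. $\;\Box$

\head{Corollary 3.3.2.} {\em Let $H$ be a finite solvable group whose order has all its prime factors in $\Sigma\cup\{p\}$. There is $c=c(q,H,\Sigma)$ such that $r_q(G)\leq d(G)+c$ for every extension $G$ of $H$ by a finite nilpotent $(\Sigma\cup\{p\})$-group, and $r_q(G)\leq c$ for every Frattini cover $G$ of $H$.}

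\pf The trivial group has the inert realization $(1,\emptyset)$. Applying Theorem 3.3.1 along the Fitting series, we obtain an inert realization $(\rho,S)$ of $H$. Put $c:=|S|+\sum_lh_l(\rho,S)$, and apply Theorem 3.3.1 once more. For a Frattini cover, the kernel $N$ is nilpotent, $e(G,N)=0$, and every prime factor of $|G|$ divides $|H|$. $\;\Box$

\medskip
This proves Theorem B, since we may enlarge the set of primes given there.

\head{Remark 3.3.3.} For $(\rho,S)=(1,\emptyset)$ we have $b=1$, so all $h_l$ vanish. Thus a nilpotent group $G$ of order prime to $p$ is realized with $d(G)$ primes. A $p$-group is realized geometrically with ramification at any one given prime: realize its Frattini quotient by Artin--Schreier extensions with distinct pole orders prime to $p$, and use Proposition 3.1.2. Taking composita, we get (0.1) for all nilpotent groups and all $q$, which is the case discussed in [D] and [BEF; \S3].

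\sect{4. Minimal ramification for Frattini covers}

In this section we remove the auxiliary primes when $q-1$ is divisible enough. The group $H$ is no longer assumed to be solvable.

\head{4.1. Twisting the Kummer tower.} So far we have used only the term $\kappa=0$ of Theorem 2.2.2. The other terms correspond to rescalings of $t$.

\head{Theorem 4.1.1.} {\em Let $q\equiv1$ mod $m^*$, and let $(\rho,S)$ be an inert realization of $H$. Assume that, for each $l\in\Sigma$, the exact power $l^v$ of $l$ dividing $q-1$ satisfies $l^{v-1}\geq b_l$. Then there is $u\in k^\times$ such that, for the coordinate $ut$, the pair $(\rho,S)$ is an inert realization with $\Ob_l(\rho,S)=0$ for all $l\in\Sigma$.}

\pf Here $k'=k$. Fix $l\in\Sigma$ and keep the notation of Section 2. For $u\in k^\times$, choose compatible roots $u^{1/l^a}$ and define $\kappa_l(u)\in\Z_l$ by
$$ \sigma(u^{1/l^a})=\zeta_{l^a}^{\kappa_l(u)}u^{1/l^a}\qquad(a\geq1).$$
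By Kummer theory, $u\mapsto\kappa_l(u)$ induces an isomorphism $k^\times\otimes\Z_l\simeq\Z_l/l^v\Z_l$.

The towers defined by $t$ and by $ut$ coincide over $\overline{k}$, so they have the same module $M$. The element $\tau^{-\kappa_l(u)}\sigma$ lifts Frobenius and fixes every $u^{1/l^a}t_{l^a}$. So the Frobenius operator for the coordinate $ut$ is $(1+T)^{-\kappa_l(u)}\varphi$. By the proof of Proposition 2.3.1, the obstruction group for $ut$ is dual to $M(\kappa_l(u))$.

Multiplication by $(1+T)^j$ maps $M(\kappa)$ isomorphically onto $M(\kappa+(q-1)j)$ for $j\in\Z_l$. So $\dim M(\kappa)$ depends only on $\kappa$ mod $l^v$. The group $l\Z_l/l^v\Z_l$ has $l^{v-1}>b_l-1$ elements. By Theorem 2.2.2, it contains a class $\kappa_l$ with $M(\kappa_l)=0$. Choose $u$ with $\kappa_l(u)\equiv\kappa_l$ for all $l\in\Sigma$ at once. Then $u$ is an $m$-th power in $k$, so the primes of $S$ are still $\Sigma$-inert for $ut$. $\;\Box$

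\head{4.2. A minimal realization of bounded degree.} To apply Theorem 4.1.1, we need a minimal realization of $H$ whose branch divisor has degree independent of $q$. This is close to the main theorem of [Sh], which assumes that the inertia classes are closed under invertible powers. We give a proof without that assumption.

Let $H\neq1$ and $d:=\max\{d(H^{\rm ab}),1\}$. By [K], $H$ is generated by $d$ distinct non-trivial conjugacy classes $C_1,\dots,C_d$. Let $C$ be their union. We use two known results.

\medskip
(H1) ([RW], [LWZ; \S11]) For each $s$ there is a scheme ${\rm Hur}_s$ over $\Z[1/|H|]$, finite \'etale over the space of monic separable polynomials of degree $s$. Its points over a field classify the geometrically connected $H$-coverings of $\mathbb{P}^1$ that have $s$ geometric branch points, all in $\mathbb{A}^1$, together with a rational point over $\infty$. Its components over $\overline{\Q}$ correspond to the orbits of the braid group $B_s$ on the $s$-tuples of non-trivial elements that generate $H$ and have product $1$.

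\medskip
(H2) (Conway--Parker, Fried--V\"olklein; see [W; \S\S2--3]) Let $U(C)$ be the group with generators $[g]$ for $g\in C$ and relations $[g][h][g]^{-1}=[ghg^{-1}]$. The kernel of $U(C)\to H$ is central, and the kernel of the natural map $U(C)\to H\times\Z^d$ is finite. If every $C_i$ occurs sufficiently often in a generating tuple $(g_1,\dots,g_s)\in C^s$, then its braid orbit is determined by $[g_1]\cdots[g_s]\in U(C)$.

\head{Lemma 4.2.1.} {\em For some $s$, there is a geometric component $Z$ of ${\rm Hur}_s\otimes\Q$ which is defined over a cyclotomic field, and whose tuples lie in $C^s$ and contain more than $|H|^2$ entries from each $C_i$.}

\pf Let ${\bf x}$ be the tuple in which each element of $C$ is written $|H|$ times in a row. Let $X$ be a pointed covering over $\overline{\Q}\subset\mathbb{C}$ with this tuple. It has finitely many conjugates $X_j$ under $\Gal(\overline{\Q}/\Q^{\rm ab})$. By the branch cycle argument ([V; Lemma 2.8]), their tuples ${\bf x}_j$ have entries in $C$, and each $C_i$ occurs in them as often as in ${\bf x}$.

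Take a disc $\Delta\subset\mathbb{C}$ containing the branch points of all $X_j$, a rational number $z$ outside its closure, and $f(t):=t^D+z$. Each $X_j$ is trivial outside $\Delta$, and $f^{-1}(\Delta)$ consists of $D$ disjoint discs. So the tuple of $f^*X_j$ is ${\bf x}_j$ repeated $D$ times. By (H2), the images of the ${\bf x}_j$ in $U(C)$ are central and differ by elements of finite order. Hence, for $D$ large and divisible enough, all $f^*X_j$ lie in one component $Z$. These coverings are the conjugates of $f^*X$. Therefore $Z$ is stable under $\Gal(\overline{\Q}/\Q^{\rm ab})$. $\;\Box$

\medskip
Let $s_i$ be the number of entries from $C_i$ in the tuples of $Z$. The next lemma is a case of the large monodromy theorem of [Sh], and we include a short proof.

\head{Lemma 4.2.2.} {\em The stabilizer in $B_s$ of a tuple of $Z$ induces all permutations of the strands that preserve the conjugacy classes of the entries.}

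\pf Label the strands, and carry the labels along under braid moves. Suppose that two strands have the same entry in some tuple of the orbit. We can move one next to the other without changing either entry, and then their half twist fixes the tuple. So their transposition is induced by the stabilizer.

Fix $i$. Some $g\in C_i$ occurs more than $|H|$ times. Move $|H|$ of these strands to the front without changing their entries. They form a block with product $1$. The other entries are only conjugated by powers of $g$. So they still include $g$, and they generate $H$. The block can pass another strand with no change in any entry. It can also pass so that the block is conjugated by the entry of that strand and nothing else changes. Hence the common entry of the block can be made any element of $C_i$, with all other entries fixed. By the first paragraph, the stabilizer induces the transposition of any strand in the block with any strand of class $C_i$ outside it. These transpositions generate the symmetric group on the strands of class $C_i$. $\;\Box$

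\head{Proposition 4.2.3.} {\em Let $\Sigma$ be the set of primes dividing $|H|$. There is a positive multiple $n_0$ of $m^*|H|$ such that, for every $q\equiv1$ mod $n_0$, the group $H$ has an inert realization $(\rho,S)$ with $|S|=d$ and $\sum_{P\in S}\deg P=s$.}

\pf Choose a multiple $n_0$ of $m^*|H|$ such that $Z$ is defined over $\Q(\mu_{n_0})$. Over this field the inertia class of a branch point is well defined. Ordering the branch points within each class gives an \'etale covering $Z'\to Z$ with group $\prod_i\mathfrak{S}_{s_i}$. By Lemma 4.2.2, $Z'$ is geometrically connected. After replacing $n_0$ by a multiple, $Z'\to Z\subset{\rm Hur}_s$ extends over $\Z[\mu_{n_0},1/n_0]$ with geometrically connected fibres.

Let $q\equiv1$ mod $n_0$, so that this ring maps to $\F_q$. By the Chebotarev theorem for varieties over finite fields, if $q$ exceeds a bound depending only on $Z'\to Z$, some point of $Z(\F_q)$ has a Frobenius element which is an $s_i$-cycle in each factor. By (H1), it gives a geometric $H$-extension of $K$ ramified at exactly $d$ primes. These are monic irreducible polynomials $P_1,\dots,P_d$ of total degree $s$.

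The covering $y_i^m=P_i(z)$ $(1\leq i\leq d)$ of the $z$-line is geometrically connected, with group $(\Z/m)^d$ and with genus bounded in terms of $m$ and $s$. So, for $q$ large, there is $z\in k$ such that every $P_i(z)$ is non-zero and generates $k^\times/(k^\times)^m$. The norm of $t-z$ from $k(P_i)$ to $k$ is $\pm P_i(z)$, and $-1$ is an $m$-th power in $k$. Hence all $P_i$ are $\Sigma$-inert for the coordinate $t-z$. Finally we enlarge $n_0$ so that $q\equiv1$ mod $n_0$ implies both lower bounds on $q$. $\;\Box$

\head{4.3. The main theorem.} We now combine the two preceding subsections with Theorem 3.3.1.

\head{Theorem 4.3.1.} {\em Let $H\neq1$ be a finite group. There is a positive multiple $n_H$ of $|H|$ such that
$$ r_q(G)=\max\{d(G^{\rm ab}),1\}$$
for every prime power $q\equiv1$ mod $n_H$ and every Frattini cover $G$ of $H$.}

\pf Take $\Sigma$, $d$, $s$ and $n_0$ as in Proposition 4.2.3. Choose $j$ with $2^{j-1}>s|H|$, and put $n_H:=n_0m^j$. Let $q\equiv1$ mod $n_H$, and let $(\rho,S)$ be the realization given by that proposition. The covering $\overline{Y}\to V\otimes\overline{k}$ is tame of degree $|H|$, and $V\otimes\overline{k}$ has Euler characteristic $-s$. Hence $b_l=s|H|+1\leq l^{j-1}$ for each $l\in\Sigma$. By Theorem 4.1.1, we may rescale $t$ so that $h_l(\rho,S)=0$ for all $l\in\Sigma$.

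Let $G\to H$ be a Frattini cover with kernel $N$. Then $N$ is a nilpotent $\Sigma$-group and $e(G,N)=0$. Theorem 3.3.1 gives $r_q(G)\leq d$. On the other hand, $p(G)=1$ and $G^{\rm ab}$ surjects onto $H^{\rm ab}$. The known inequality in (0.1) therefore gives $r_q(G)\geq\max\{d(G^{\rm ab}),1\}\geq d$. $\;\Box$

\medskip
The congruence in Theorem 4.3.1 excludes the characteristics dividing $n_H$. In any characteristic we have the following.

\head{Theorem 4.3.2.} {\em Let $H\neq1$ be a finite group and $p$ any prime. There is a power $q_0$ of $p$ such that
$$ r_q(G)\leq d(H/p(H))+1 $$
for every power $q$ of $q_0$ and every Frattini cover $G$ of $H$. If $H=p(H)$, then $(0.1)$ holds for all these $q$ and $G$.}

\pf By the theorem of Raynaud and Harbater ([R], [Hr]), there is a connected $H$-covering of $\mathbb{P}^1$ over $\overline{\F}_p$ with at most $d(H/p(H))+1$ branch points. We may assume that they differ from $0$ and $\infty$. Let $\Sigma$ consist of the primes $l\neq p$ dividing $|H|$. The numbers $b_l$ depend only on this covering. Choose $q_0\equiv1$ mod $m^*$ such that the covering and its $H$-action are defined over $\F_{q_0}$, the branch points are $m$-th powers in $\F_{q_0}$, and the inequalities in Theorem 4.1.1 hold. These conditions persist for every power $q$ of $q_0$. After multiplying $t$ by a generator of $\F_q^\times$, all branch points are $\Sigma$-inert. We conclude by Theorems 4.1.1 and 3.3.1. $\;\Box$

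\head{Remark 4.3.3.} We count closed points, and their degrees grow with $G$. Fried's programme of modular towers ([F]) concerns the same families of Frattini covers, but it counts geometric branch points, whose number it predicts to be unbounded over a number field. Our results are consistent with that picture.

\head{Example 4.3.4.} (1) For $l\geq5$, the groups ${\rm SL}_2(\Z/l^j)$ are Frattini covers of ${\rm PSL}_2(\F_l)$ ([Se; IV, 3.4]). So, for $q\equiv1$ modulo an integer depending only on $l$, each of them is a geometric Galois group over $\F_q(t)$ with a single ramified prime. The same holds for every finite quotient of the universal Frattini cover of ${\rm PSL}_2(\F_l)$.

(2) For odd $l$, the dihedral group of order $2l^j$ is a Frattini cover of the one of order $2l$. In a tame geometric realization with one ramified prime, the inertia groups are generated by reflections. So, for $q\equiv1$ modulo an integer depending only on $l$, and for every $j$, some quadratic extension of $\F_q(t)$ ramified at a single prime has a divisor class of order $l^j$.

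\bigskip
{\small
\begin{flushleft}
{\bf References}\\
{[A]} Asvin G, On the variation of the Frobenius in a non abelian Iwasawa tower, arXiv:2203.16774.\\
{[BEF]} L. Bary-Soroker, A. Entin, A. Fehm, The minimal ramification problem for rational function fields over finite fields, arXiv:2106.09126.\\
{[BM]} N. Boston, N. Markin, The fewest primes ramified in a $G$-extension of $\Q$, Ann. Sci. Math. Qu\'ebec {\bf 33} (2009), 145--154.\\
{[D]} M. De Witt, Minimal ramification and the inverse Galois problem over the rational function field $\F_p(t)$, arXiv:1410.8381.\\
{[ES]} J. Ellenberg, M. Shusterman, Averages of arithmetic functions over conductors of function fields, arXiv:2601.01242.\\
{[F]} M. D. Fried, The Main Conjecture of Modular Towers and its higher rank generalization, arXiv:math/0611594.\\
{[GJ]} W.-D. Geyer, M. Jarden, Bounded realization of $l$-groups over global fields, Nagoya Math. J. {\bf 150} (1998), 13--62.\\
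{[Hl]} C. Hall, $L$-functions of twisted Legendre curves, J. Number Theory {\bf 119} (2006), 128--147.\\
{[Hr]} D. Harbater, Abhyankar's conjecture on Galois groups over curves, Invent. Math. {\bf 117} (1994), 1--25.\\
{[HM]} H. Hirano, M. Morishita, Arithmetic topology in Ihara theory II: Milnor invariants, dilogarithmic Heisenberg coverings and triple power residue symbols, arXiv:1906.00627.\\
{[Hu]} B. Huppert, Endliche Gruppen I, Springer, 1967.\\
{[I]} Y. Ihara, Profinite braid groups, Galois representations and complex multiplications, Ann. of Math. {\bf 123} (1986), 43--106.\\
{[K]} P. Kutzko, On groups of finite weight, Proc. Amer. Math. Soc. {\bf 55} (1976), 279--280.\\
{[KMT]} H. Kodani, M. Morishita, Y. Terashima, Arithmetic topology in Ihara theory, Publ. Res. Inst. Math. Sci. {\bf 53} (2017), 629--688.\\
{[KNS]} H. Kisilevsky, D. Neftin, J. Sonn, On the minimal ramification problem for semiabelian groups, Algebra Number Theory {\bf 4} (2010), 1077--1090.\\
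{[KS]} H. Kisilevsky, J. Sonn, On the minimal ramification problem for $\ell$-groups, Compos. Math. {\bf 146} (2010), 599--606.\\
{[La]} S. Lang, Algebra, revised third edition, Springer, 2002.\\
{[LWZ]} Y. Liu, M. M. Wood, D. Zureick-Brown, A predicted distribution for Galois groups of maximal unramified extensions, Invent. Math. {\bf 237} (2024), 49--116.\\
{[Mo]} M. Morishita, Knots and Primes, Universitext, Springer, 2011.\\
{[Pl]} B. Plans, On the minimal number of ramified primes in some solvable extensions of $\Q$, Pacific J. Math. {\bf 215} (2004), 381--391.\\
{[Po]} P. Pollack, An explicit approach to Hypothesis H for polynomials over a finite field, in: Anatomy of Integers, CRM Proc. Lecture Notes {\bf 46}, Amer. Math. Soc., 2008.\\
{[R]} M. Raynaud, Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar, Invent. Math. {\bf 116} (1994), 425--462.\\
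{[RW]} M. Romagny, S. Wewers, Hurwitz spaces, S\'emin. Congr. {\bf 13}, Soc. Math. France, 2006, 313--341.\\
{[Sc]} A. Schmidt, \"Uber Pro-$p$-Fundamentalgruppen markierter arithmetischer Kurven, J. Reine Angew. Math. {\bf 640} (2010), 203--235.\\
{[Se]} J.-P. Serre, Abelian $l$-adic Representations and Elliptic Curves, Benjamin, 1968.\\
{[SGA4]} M. Artin, A. Grothendieck, J.-L. Verdier, Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3, Lecture Notes in Math. {\bf 305}, Springer, 1973.\\
{[Sh]} M. Shusterman, The tamely ramified geometric quantitative minimal ramification problem, arXiv:2211.16983.\\
{[U]} D. Ulmer, $L$-functions with large analytic rank and abelian varieties with large algebraic rank over function fields, Invent. Math. {\bf 167} (2007), 379--408.\\
{[V]} H. V\"olklein, Groups as Galois Groups, Cambridge University Press, 1996.\\
{[W]} M. M. Wood, An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland, Res. Math. Sci. {\bf 8} (2021), Paper No. 21.
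\end{flushleft}}

\end{document}
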